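\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=1.3in,bottom=1in,left=1.1in,right=1.1in]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\lmi}{lmi}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Semidefinite Representation and\\ Determinantal Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
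\noindent Every form $f$ of even degree determines a deformation of the
ball through smooth rigidly convex bodies. For small deformations, the
least size of a linear matrix inequality defining the body is
polynomially equivalent to the determinantal complexity of $f$. The
proof is an explicit construction that turns an arbitrary determinantal
representation into a definite symmetric pencil. Valiant's conjecture on
the permanent and the determinant is therefore equivalent to a lower
bound for linear matrix inequalities. For the same bodies, slack
variables can be eliminated at a cost quasi-polynomial in the size and
the degree, and the cost is polynomial if and only if
$\mathrm{VP}=\mathrm{VBP}$.
\end{abstract}

\section{Introduction}

The \emph{unit ball} in $\re^n$ is bounded by the quadric $1-|x|^2=0$.
It is the solution set of a linear matrix inequality (LMI) of size $n+1$,
namely
\begin{equation}\label{eq:W}
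I-W(x)\,\succeq\,0,\qquad\text{where}\quad
W(x)=\begin{bmatrix}0&x^T\\ x&0\end{bmatrix}.
\end{equation}
The quartic $1-4|x|^2+|x|^4$ vanishes on two concentric spheres. If we
subtract a small quartic form $f(x)$, then the spheres turn into two
nested ovaloids, and the inner one still bounds a convex body. In this
paper we determine, up to a polynomial, the size of the matrices needed to
describe such bodies in every dimension and every even degree.

Fix $n\ge2$ and an even integer $d\geq 2$. The \emph{Chebyshev
polynomials}, in homogeneous notation, are given by $D_0=2$, $D_1=t$ and
$D_{j+1}(t,w)=tD_j-wD_{j-1}$. They satisfy
$D_d(2\sqrt w\cos\phi,\,w)=2w^{d/2}\cos d\phi$. Let $f$ be a real form of
degree $d$ in $n$ variables whose norm $\|f\|=\max_{|x|=1}|f(x)|$ is less
than one, and put
\begin{equation}\label{eq:h}
h_f(t,x)\;=\;D_d(t,|x|^2)-|x|^d-f(x).
\end{equation}
For $x\neq0$ this polynomial has $d$ distinct real roots in $t$. In other
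words, it is \emph{strictly hyperbolic}. The largest root is
\begin{equation}\label{eq:gamma}
\gamma_f(x)\;=\;2|x|\cos\Bigl(\frac1d\arccos\frac{1+f(x/|x|)}{2}\Bigr).
\end{equation}
The function $\gamma_f$ is convex by G{\aa}rding's theorem \cite{Gar}, so
it is a norm. We call its unit ball $K_f=\{x:\gamma_f(x)\le1\}$ the
\emph{Chebyshev body} of $f$. This body has an analytic boundary, and it
is rigidly convex in the sense of Helton and Vinnikov \cite{HV}, with
defining polynomial $h_f(1,x)$. For $d=2$ it is an ellipsoid, and for
$d=4$ it is the body described above.

We write $\lmi(K)$ for the least size of an LMI whose solution set is $K$.
The \emph{determinantal complexity} $\dc(f)$ is the least size of a real
matrix of affine-linear forms with determinant $f$. That matrix is subject
to no symmetry or positivity condition. The symbol $\poly$ stands for a
polynomial bound with absolute constants. Our main result compares the
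two quantities.

\begin{theorem}\label{thm:main}
Let $f$ be a nonzero form of even degree $d$ in $n\geq 2$ variables.
\begin{itemize}
\item[\rm(a)] For all sufficiently small $\eps>0$ we have
$\,\lmi(K_{\eps f})=O\bigl(d^2n^3\dc(f)^3\bigr)$.
\item[\rm(b)] For all $\,0<\eps<1/\|f\|$ we have
$\,\dc(f)\le\poly\bigl(n,d,\lmi(K_{\eps f})\bigr)$.
\end{itemize}
\end{theorem}

Valiant \cite{Val} conjectured that the determinantal complexity of the
$k\times k$ permanent $\mathrm{per}_k$ is not polynomially bounded. It makes no
difference whether one works over $\re$ or $\mathbb C$, or whether one
restricts to even $k$. Theorem~\ref{thm:main} translates the conjecture
into convex geometry.

\begin{corollary}\label{cor:per}
Valiant's conjecture is false if and only if there are numbers
$0<\eps_k<1/\|\mathrm{per}_k\|$ such that the bodies
$K_{\eps_k\mathrm{per}_k}\subset\re^{k\times k}$, for $k$ even, are defined
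by LMIs of size polynomial in $k$.
\end{corollary}

The substance of Theorem~\ref{thm:main} is part (a). Every polynomial has
a symmetric determinantal representation \cite{HMV}, and symmetry costs
only a polynomial factor \cite{GKKP}, but those representations are in
general indefinite. Definiteness is a real restriction: some hyperbolicity
cones have no LMI at all \cite{OA1}. Building on \cite{Kum}, Kummer and
Netzer \cite{KN} recently presented a proof that every strictly
hyperbolic polynomial has a spectrahedral cone. Their pencil acts on an
entire graded piece of the coordinate ring, of degree at least $d$, so for
irreducible $h_f$ its size is exponential in $\min(n,d)$. Some
hyperbolicity cones do require exponential size, by a counting argument of
Raghavendra, Ryder, Srivastava and Weitz \cite{RRSW}. The closest earlier
work is that of Oliveira \cite{Oli}, who derived LMI lower bounds for
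explicit cones from the hypothesis $\mathrm{VP}\ne\mathrm{VNP}$. Part (b)
follows his method. Part (a) supplies a converse: for small deformations,
algebraic complexity is the only obstruction to a small LMI.

Our second theorem concerns the \emph{LMI elimination problem} of Nie,
Parrilo and Sturmfels \cite{NPS}. Let $\lift(K)$ be the least size of an
LMI with slack variables whose solution set projects onto $K$. For the
$k$-ellipse, $\lift$ is linear in $k$, while the degree, and hence $\lmi$,
is exponential. In \cite[\S5]{NPS} it is asked in which situations slack
variables can be removed without an exponential increase in size. Low
degree alone does not suffice, since the cone of degree $16$ in \cite{OA1}
has a lift of size $100$ \cite{OA2}. To state our answer, let $\cc(f)\geq 1$ be
the least size of an arithmetic circuit for $f$ with real constants. Among
families of polynomials whose degree and number of variables are
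polynomially bounded, $\mathrm{VP}$ and $\mathrm{VBP}$ are the classes in
which $\cc$ and $\dc$, respectively, are polynomially bounded.

\begin{theorem}\label{thm:elim}
For every form $f$ of even degree $d$ in $n\ge2$ variables and all
sufficiently small $\eps>0$,
\begin{equation}\label{eq:elim}
\lmi(K_{\eps f})\;\le\;\bigl(nd\cdot\lift(K_{\eps f})\bigr)^{O(\log d)}.
\end{equation}
The exponent can be replaced by an absolute constant if and only if
$\,\mathrm{VP}=\mathrm{VBP}$.
\end{theorem}

These results are local, in that the range of $\eps$ depends on $f$, and
they do not prove an unconditional lower bound. We shall see that a
uniform range of $\eps$ would settle another open problem in complexity
theory.

The plan of the paper is the following. In Section~2 we construct the LMI
and prove Theorem~\ref{thm:main}. Section~3 treats slack variables and
contains the proof of Theorem~\ref{thm:elim}. In Section~4 we extend the
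construction to inhomogeneous polynomials and to bodies far from the
ball. Section~5 collects some open problems.

\section{Construction of the Matrix Inequality}

We first recall two facts from algebraic complexity. A \emph{branching
program} is a directed acyclic graph with a source, a sink, and
affine-linear forms on its edges. It computes the sum, over all paths from
source to sink, of the product of the labels. The first fact is that a
program with $s$ vertices yields a determinantal representation of size
$O(s)$ \cite{Val}, while the $m\times m$ determinant has a program with
$O(m^3)$ vertices \cite{MV}. The second is the theorem of Sinhababu and
Thierauf \cite{ST}: in characteristic zero, if a polynomial in $n$
variables has a program with $s$ vertices, then each of its factors has a
program with $\poly(n,s)$ vertices.

Suppose that a program with $s$ vertices computes a form $f$ of degree
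$d$. Write its adjacency matrix as $C+B(x)$, with $C$ constant and $B$
linear. Then $f$ is an entry of $(I-C-B(x))^{-1}$. The part of degree $d$
of this matrix is $((I-C)^{-1}B(x))^d(I-C)^{-1}$. Hence
\begin{equation}\label{eq:abp}
f(x)\;=\;\beta^TB_d(x)\cdots B_2(x)B_1(x)\,\alpha ,
\end{equation}
where $\alpha,\beta\in\re^s$ are unit vectors and the $B_j$ are $s\times s$
matrices of linear forms. We can always take $s=O(\dc(f)^3)$.

Our aim is to make the product (\ref{eq:abp}) preserve length in both
directions. A \emph{lossless chain} of width $N$ consists of unit vectors
$\alpha,\beta\in\re^N$ and $N\times N$ matrices $M_1(x),\dots,M_d(x)$ of
linear forms such that, whenever $|x|=1$, each $M_j(x)$ has operator norm at
most one and all the vectors
\[
u_j=M_j\cdots M_1\alpha,\qquad v_j=M_{j+1}^T\cdots M_d^T\beta
\qquad(0\le j\le d)
\]
have length one. The chain \emph{computes} the form
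$g=\beta^TM_d\cdots M_1\alpha$. If a contraction $M$ preserves the length of $u$, then
$M^TMu=u$. So for $|x|=1$ we have
\begin{equation}\label{eq:uv}
M_j^Tu_j=u_{j-1},\qquad M_jv_{j-1}=v_j,\qquad u_j^Tv_j=g(x).
\end{equation}
Note that the $M_j(x)$ are not required to be orthogonal. By the
Hurwitz--Radon theorem, that would force $N$ to be exponential in $n$.

The next two lemmas borrow from the dilation of contractions \cite{SNF}
and from reversible computation \cite{Ben}: whatever is lost at one step
is kept in a separate register.

\begin{lemma}\label{lem:step}
Let $B(x)=x_1E_1+\dots+x_nE_n$ be an $s\times s$ matrix with
$\|E_i\|\le1/n$ for all $i$, and let $r=n(n+1)s$. Then $B(x)$ is the upper
left block of a matrix $\widetilde B(x)$ of linear forms, of size $s+r$, with
the following properties for $|x|=1$. Its norm is at most one, its
first $s$ columns are orthonormal, and its first $s$ rows are orthonormal.
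\end{lemma}

\begin{proof}
Consider the symmetric $n\times n$ matrices
\[
\Lambda_i(x)\;=\;xe_i^T+e_ix^T-x_iI\qquad(1\le i\le n).
\]
We have $\Lambda_ie_i=x$ and $\Lambda_ix=|x|^2e_i$, and $\Lambda_i$ acts as
the scalar $-x_i$ on the orthogonal complement of $e_i$ and $x$. Thus
$\|\Lambda_i\|=|\Lambda_ie_i|=|x|$ and $e_i^T\Lambda_ie_i=x_i$. If $e_0$ is
the first unit vector of $\re^{n+1}$, then the matrix $W$ in (\ref{eq:W})
satisfies $\|W\|=|We_0|=|x|$. Put
\[
Y(x)=\diag(W,\Lambda_1,\dots,\Lambda_n)\otimes I_s,
\]
a symmetric matrix of size $s+r$ and norm $|x|$. By hypothesis,
$I-n\sum_iE_iE_i^T$ is positive semidefinite. Let $E$ be its square root.
The two maps
\begin{align*}
P\xi&=\bigl(\,0,\;\; e_1\otimes\xi/\sqrt n,\;\dots,\;e_n\otimes\xi/\sqrt n\,\bigr),\\
Q\xi&=\bigl(\,e_0\otimes E\xi,\;\;\sqrt n\,e_1\otimes E_1^T\xi,\;\dots,\;
\sqrt n\,e_n\otimes E_n^T\xi\,\bigr)
\end{align*}
are isometries from $\re^s$ into $\re^{s+r}$. They satisfy $Q^TY(x)P=B(x)$
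and $|YP\xi|=|YQ\xi|=|x||\xi|$. Complete $P$ and $Q$ to orthogonal matrices
$\widetilde P$ and $\widetilde Q$, and set
$\widetilde B=\widetilde Q^TY\widetilde P$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $f$ be given by {\rm(\ref{eq:abp})}, and suppose that all coefficient
matrices of all the $B_j$ have norm at most $1/n$. Then $(|x|^d+f)/2$ is
computed by a lossless chain of width at most $ds(n+1)^3$.
\end{lemma}

\begin{proof}
Let $H=\re^s\oplus G_1\oplus\dots\oplus G_d$, where each $G_l$ is a copy of
$\re^r\otimes\re^{n+1}$. We define $M_j(x)$ on $H$ as an orthogonal direct
sum. It is $\widetilde B_j(x)$ on the sum of $\re^s$ and the subspace
$\re^r\otimes e_0$ of $G_j$. It is zero on the rest of $G_j$, and it is
$I_r\otimes W(x)$ on $G_l$ for $l\ne j$. Clearly $\|M_j(x)\|\le|x|$.

Let $|x|=1$, and regard $\alpha$ and $\beta$ as vectors in $H$. By
induction on $j$,
\[
u_j\;=\;\bigl(\,B_j\cdots B_1\alpha,\;\;\eta_1\otimes W^{j-1}e_0,\;\dots,\;
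\eta_j\otimes e_0,\;\;0,\;\dots,\;0\,\bigr)
\]
for some $\eta_l\in\re^r$. Indeed, the component of $u_{j-1}$ in $G_j$ is
zero, so only the first $s$ columns of $\widetilde B_j$ are used at step
$j$. These columns are orthonormal, and $W^2e_0=e_0$. Hence $|u_j|=1$. The
same argument in the reverse order, with rows in place of columns, gives
$|v_j|=1$. So we have a lossless chain that computes $f$.

Since $d$ is even, $M_j=W$ and $\alpha=\beta=e_0$ form a lossless chain
that computes $|x|^d$. Take the direct sum of the two chains, and divide
its two end vectors by $\sqrt2$. The result computes $(|x|^d+f)/2$, and its
width is $s+dsn(n+1)^2+n+1\le ds(n+1)^3$.
\end{proof}

We can now write down the pencil. Given a lossless chain, define the
following symmetric matrix of linear forms, acting on
$\re\oplus(\re^N)^{d-1}\oplus\re$:
\begin{equation}\label{eq:A}
A(x)=\begin{bmatrix}
0&\sqrt2\,\alpha^TM_1^T\\
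\sqrt2\,M_1\alpha&0&M_2^T\\
&M_2&\ddots&\ddots\\
&&\ddots&0&M_{d-1}^T\\
&&&M_{d-1}&0&\sqrt2\,M_d^T\beta\\
&&&&\sqrt2\,\beta^TM_d&0
\end{bmatrix}.
\end{equation}
We number its blocks $0,1,\dots,d$. The shape is that of the
Feynman--Kitaev clock matrix \cite{KSV}, with contractions in place of
unitary gates.

\begin{lemma}\label{lem:spec}
Suppose that the chain computes $g$. If $|x|=1$ and $0<g(x)<1$, then the
largest eigenvalue of $A(x)$ is $\,2\cos\bigl(\frac1d\arccos g(x)\bigr)$.
\end{lemma}

\begin{proof}
Let $U$ be spanned by the two end blocks and by the vectors $u_j$ and $v_j$
in block $j$, for $1\le j\le d-1$. By (\ref{eq:uv}), this subspace is
invariant under $A(x)$, and it has dimension $2d$ because $|g|<1$. For
$0<\phi<\pi$ and a choice of sign, consider the vector $z\in U$ with blocks
\[
z_0=\frac{\sin d\phi}{\sqrt2},\qquad
z_j=\sin\bigl((d-j)\phi\bigr)\,u_j\pm\sin(j\phi)\,v_j,\qquad
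z_d=\pm\frac{\sin d\phi}{\sqrt2}.
\]
The equation $Az=2\cos\phi\cdot z$ holds in the blocks $1,\dots,d-1$, by
(\ref{eq:uv}) and the three-term recurrence for sines. In each of the two
end blocks it reads
\[
\sin\bigl((d-1)\phi\bigr)\pm g\sin\phi\;=\;\cos\phi\,\sin d\phi ,
\]
which is equivalent to $\cos d\phi=\pm g$. This has $2d$ distinct solutions
in $(0,\pi)$, and $z\neq0$ for each of them. We have thus found all
eigenvalues of $A$ on $U$. The largest belongs to
$\phi=\frac1d\arccos g<\pi/2d$.

A vector $z\in U^\perp$ has $z_0=z_d=0$. Since the $M_j$ are contractions,
\[
z^TAz\;\le\;2\sum_{j=1}^{d-2}|z_j|\,|z_{j+1}|\;\le\;2\cos(\pi/d)\,|z|^2 .
\]
Here $2\cos(\pi/d)$ is the largest eigenvalue of the path with $d-1$
vertices. So all eigenvalues on $U^\perp$ are smaller than the one we
found.
\end{proof}

Combining the lemmas gives an explicit version of
Theorem~\ref{thm:main}(a).

\begin{theorem}\label{thm:explicit}
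Let $f$ be given by {\rm(\ref{eq:abp})}, with coefficient matrices of norm
at most $R$, and let $0<\eps\le(nR)^{-d}$. Then $\|\eps f\|<1$, and there is
a matrix {\rm(\ref{eq:A})} of size at most $d^2(n+1)^3s$ whose largest
eigenvalue is $\gamma_{\eps f}(x)$. In particular,
\[
K_{\eps f}\;=\;\bigl\{\,x\in\re^n\,:\,I-A(x)\succeq0\,\bigr\}.
\]
\end{theorem}

\begin{proof}
Replace each $B_j$ by $\eps^{1/d}B_j$. The coefficient matrices now have
norm at most $1/n$, so $\|B_j(x)\|\le|x|/\sqrt n$ and $\|\eps f\|<1$.
Lemma~\ref{lem:chain} gives a lossless chain for $g=(|x|^d+\eps f)/2$, and
$0<g<1$ on the unit sphere. Compare Lemma~\ref{lem:spec} with
(\ref{eq:gamma}). The size of $A$ is $(d-1)N+2\le dN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem~\ref{thm:explicit} with $s=O(\dc(f)^3)$. For part (b),
suppose that $K_{\eps f}$ is defined by an LMI of size $m$. The origin is
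an interior point, so we may assume that the LMI has the form
$I-A(x)\succeq0$ with $A$ linear \cite{HV}. Then $\gamma_{\eps f}(x)$ is
the largest eigenvalue of $A(x)$. This function is analytic on the
connected set $\re^n\setminus\{0\}$, so it is a root of one irreducible
factor $p(t,x)$ of $\det(tI-A(x))$. We can take $p$ to be monic in $t$. It
is then the minimal polynomial of $\gamma_{\eps f}$ over $\re(x)$, and so it
divides $h_{\eps f}$.

By \cite{MV,ST}, the polynomial $p$ has a branching program with
$\poly(n,m)$ vertices. By interpolation, so do its coefficients with
respect to $t$. Let $T(x)$ be the companion matrix of $p$, which has size at
most $d$. Since $p$ divides (\ref{eq:h}), we have
\[
\eps f(x)\cdot I\;=\;D_d\bigl(T(x),|x|^2\bigr)-|x|^d\cdot I .
\]
A program for an entry of $T^j$ is obtained from the layered graph of this
matrix product, by replacing each edge with a program for its label. Hence
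$f$ has a program with $\poly(n,d,m)$ vertices, and
$\dc(f)\le\poly(n,d,m)$.
\end{proof}

\section{Slack Variables and Their Elimination}

To prove Theorem~\ref{thm:elim} we pass from a lift to a circuit, from the
circuit to a determinant, and from the determinant to an LMI by means of
Section~2. We also need to return from circuits to lifts, and we start with
that easier step. It is a sparse version of the moment constructions of
Lasserre \cite{Las} and Helton and Nie \cite{HN}. The mere existence of a
lift with $2\times2$ blocks follows from Scheiderer's work \cite{Sch}.

\begin{lemma}\label{lem:up}
For all sufficiently small $\eps>0$, we have
$\lift(K_{\eps f})=O(\cc(f)+n+d)$.
\end{lemma}

\begin{proof}
Write $\rho=|x|^2$. Define $w_0<w_1$ by
$2\sqrt{w_0}\cos(\pi/3d)=2\sqrt{w_1}\cos(\pi/2d)=1$. By (\ref{eq:gamma}),
$K_{\eps f}$ lies in the ball $\Omega=\{\rho\le w_1\}$. The polynomial
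$D_d(t,1)$ has positive derivative for $t\ge2\cos(\pi/2d)$. It follows that
a point $x\in\Omega$ lies in $K_{\eps f}$ exactly when
$h_{\eps f}(1,x)\ge0$. It also follows that
$D_d(1,w)-w^{d/2}=(w_0-w)P(w)$, where $P>0$ on $[0,w_1]$. Thus
\[
K_{\eps f}=\{x\in\Omega:\rho+\eps F\le w_0\},\qquad\text{where }\,
F=f/P(\rho).
\]
By polarization, $F$ is obtained from $1,x_1,\dots,x_n$ in
$O(\cc(f)+n+d)$ steps of three kinds: $v=ap+bq$ with $a,b\in\re$, or
$v=p^2$, or $v=1/p$ with $p>0$ on $\Omega$. Let $M$ bound the absolute
values of all these functions on $\Omega$.

Consider linear functionals $\ell$ on the continuous functions on $\Omega$
with $\ell(1)=1$. Let $[\omega,p]$ denote the condition that
$\ell(\omega\,(p-c)^2)\ge0$ for all $c\in\re$. This is a $2\times2$ LMI in
three values of $\ell$. We impose $[1,v]$ for every function $v$ in the
computation. For the three kinds of step we impose, respectively,
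\[
[1,\,ap-bq];\qquad [M\pm p,\,p],\ [M^2-p^2,\,p];\qquad
[v,\,p],\ [M-v,\,p],\ [M^2-v^2,\,p].
\]
Finally, we require $\ell(\rho)\le w_1$ and $\ell(\rho+\eps F)\le w_0$.
Together these form an LMI of the stated size in the restriction of $\ell$
to a finite-dimensional space. Evaluation at any point of $K_{\eps f}$
satisfies it. We must show that, conversely, the point
$z=(\ell(x_1),\dots,\ell(x_n))$ lies in $K_{\eps f}$ for each solution $\ell$.

Put $R(v)=\ell(v)-v(z)$ and $Q(v)=\ell((v-v(z))^2)$. The number
$V=R(\rho)=\sum_iQ(x_i)$ is nonnegative, so $z\in\Omega$. We claim that
$|R(v)|\le CV$ and $Q(v)\le CV$ for all $v$ in the computation, where $C$
does not depend on $\ell$ or $\eps$. This is clear for the inputs. For
$v=ap+bq$, use the linearity of $R$ and the inequality
$Q(v)\le2a^2Q(p)+2b^2Q(q)$. Now let $c=p(z)$. For $v=p^2$ we have
$R(v)=Q(p)+2cR(p)$, and $Q(v)\le4M^2Q(p)$ because
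\[
4M^2-(p+c)^2=(M^2-p^2)+(M+c)(M-p)+(M-c)(M+p)+(M^2-c^2).
\]
For $v=1/p$ we have $c^2R(v)=\ell(v\,(p-c)^2)-R(p)$ and
$c^2Q(v)=\ell(v^2(p-c)^2)$. Hence $|R(v)|\le M^3Q(p)+M^2|R(p)|$ and
$Q(v)\le M^4Q(p)$. This proves the claim. For $\eps\le1/C$ we conclude that
\[
\rho(z)+\eps F(z)\;=\;\ell(\rho+\eps F)-V-\eps R(F)\;\le\;w_0.\qedhere
\]
\end{proof}

In the other direction we shall solve the optimality conditions of a
semidefinite program by Newton iteration, as one does when factoring
circuits \cite{Kal}. The difficulty is that these conditions may be
singular for all values of the parameters. We repair this by adding a flag
of subspaces to the unknowns. The idea is modeled on Kempf's canonical
flags in invariant theory \cite{Kem}, but the proof is independent of that
theory.

Fix an orthonormal basis of $\re^m$ and rational \emph{weights}
$\omega_1,\dots,\omega_m\ge0$. The entry $(i,j)$ of a symmetric matrix has
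weight $\omega_i+\omega_j$. Let $F_a$ be the space of symmetric matrices
whose entries of weight greater than $a$ vanish. The \emph{initial form}
$\ini(Y)$ of a matrix $Y\neq 0$ is its nonzero part of highest weight. For a
subspace $\cL$, the initial forms of its elements span a space $\ini(\cL)$
of the same dimension. Let $\fn$ be the space of matrices $\xi$ with
$\xi_{ij}=0$ unless $\omega_i>\omega_j$. Such a matrix is
\emph{homogeneous of degree $c$} if it is supported where
$\omega_i-\omega_j=c$. We write $\xi\cdot Y=\xi Y+Y\xi^T$.

\begin{lemma}\label{lem:flag}
For every linear space $\cL$ of symmetric $m\times m$ matrices, the basis
and the weights can be chosen so that
\begin{itemize}
\item[\rm(i)] $\cL\cap F_0$ is the span of the positive semidefinite matrices in
$\cL$;
\item[\rm(ii)] no nonzero homogeneous $\xi\in\fn$ satisfies
$\xi\cdot\ini(\cL)\subseteq\ini(\cL)$.
\end{itemize}
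\end{lemma}

\begin{proof}
For $0<\mu\le1$ consider the compact convex set
\[
\cC(\mu)=\{X\succeq0\,:\,\tr X\le1,\ \mathrm{dist}(X,\cL)\le\mu\},
\]
with distances in the Frobenius norm. It contains $\mu I/m$. Let $X(\mu)$ be
its unique element of largest determinant. This is a semialgebraic function
of $\mu$. Optimality gives $\tr(X(\mu)^{-1}X)\le m$, and hence
\begin{equation}\label{eq:dom}
X\preceq mX(\mu)\qquad\text{for all }X\in\cC(\mu).
\end{equation}
In particular, $\mu I/m^2\preceq X(\mu)\preceq I$ and
$X(\mu)/m\preceq X(2\mu)\preceq2mX(\mu)$ for small $\mu$.

Let $\cM$ be the space of vectors $\zeta(\mu)$ of convergent real Puiseux
series for which $\zeta^TX(\mu)\zeta$ stays bounded as $\mu\to0$. It contains
all bounded vectors, and it is stable under the substitution
$\mu\mapsto2\mu$. The unbounded terms $\mu^{-a}\zeta_a$ of a vector $\zeta$
are finitely many eigenvectors of this substitution, with distinct
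eigenvalues. So $\zeta$ lies in $\cM$ if and only if each of these terms does.

For a constant vector $\zeta\ne0$, the function $\zeta^TX(\mu)\zeta$ has
exact order $\mu^{2\omega(\zeta)}$ for some rational
$\omega(\zeta)\in[0,\frac12]$. The conditions $\omega(\zeta)\ge a$ define a
flag in $\re^m$. Choose an orthonormal basis $e_1,\dots,e_m$ adapted to this
flag, and put $\omega_i=\omega(e_i)$ and $\Delta=\diag(\mu^{\omega_i})$. By
the previous paragraph, $\zeta\in\cM$ if and only if $\Delta\zeta$ is bounded.
Apply this with $\Delta\zeta$ a multiple of an eigenvector of
$\Delta^{-1}X(\mu)\Delta^{-1}$. We see that the eigenvalues of that matrix
tend neither to zero nor to infinity. Therefore
\[
\Delta^{-1}X(\mu)\Delta^{-1}\;\longrightarrow\;\widehat X\succ0
\qquad\text{as }\mu\to0 .
\]
The limit $X(0)$ of $X(\mu)$ thus lies in $\cL\cap F_0$, and its block of
weight zero is positive definite. By (\ref{eq:dom}), every positive
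semidefinite matrix in $\cL$ is dominated by a multiple of $X(0)$. This
proves (i).

The spaces $\Delta^{-1}\cL\Delta^{-1}$ converge to $\ini(\cL)$, as one sees
from a basis of $\cL$ with independent initial forms. Since $X(\mu)$ is
within $\mu$ of $\cL$, we get $\widehat X=Y+E$, where $Y\in\ini(\cL)$ and $E$
is supported on the entries with $\omega_i=\omega_j=\frac12$. Suppose that
$\xi$ violates (ii). Then $\xi E=0$, and so
\[
e^{\tau\xi}\,\widehat X\,e^{\tau\xi^T}-E\;=\;e^{\tau\xi}\,Y\,e^{\tau\xi^T}
\;\in\;\ini(\cL)\qquad\text{for all }\tau\in\re .
\]
Let $k\ge1$ be the largest exponent with $\xi^k\ne0$. The coefficient of
$\tau^{2k}$ shows that $Z=\xi^k\widehat X(\xi^k)^T$ lies in $\ini(\cL)$. This
matrix is nonzero and positive semidefinite, and its block of weight zero
vanishes. Choose $Z(\mu)\in\cL$ with $\Delta^{-1}Z(\mu)\Delta^{-1}\to Z$. Then
$\tr Z(\mu)\to0$. For any fixed $c>0$, the matrix $X(\mu)/2+cZ(\mu)$ therefore
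lies in $\cC(\mu)$ once $\mu$ is small. Now (\ref{eq:dom}) gives
$\widehat X/2+cZ\preceq m\widehat X$ for all $c>0$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:down}
For all $\,0<\eps<1/\|f\|$, we have
$\cc(f)\le\poly\bigl(n,d,\lift(K_{\eps f})\bigr)$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{\eps f}$, and take a lift of size $m$. Some relative
interior point of the lifted set lies over the origin. After translating by
that point and restricting to the affine hull, we may assume that
$K_{\eps f}=\{x:\exists y,\ I+L(x)+N(y)\succeq0\}$ with $L$ and $N$ linear.
For $x\ne0$, semidefinite duality gives
\begin{align*}
\gamma(x)&=\min\{\,t\,:\,tI+L(x)+N(y)\succeq0\text{ for some }y\,\}\\
&=\max\{\,-\langle L(x),Z\rangle\,:\,Z\succeq0,\ \tr Z=1,\ Z\perp\im N\,\}.
\end{align*}
The minimum is attained because $K_{\eps f}$ is closed, and the maximum is
attained because the first program is strictly feasible. For a symmetric
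$2m\times2m$ matrix with lower right block $Z$, put $\tau=\tr Z$ and
$t=-\langle L(x),Z\rangle$. Define
\[
\cL(x)=\bigl\{\,\diag(X,Z)\,:\,Z\perp\im N,\ \ X-tI-\tau L(x)\in\im N\,\bigr\}.
\]
This space is cut out by linear equations whose coefficients are affine in
$x$. Its positive semidefinite elements satisfy $t=\gamma(x)\tau$, and one
of them has $\tau=1$.

Apply Lemma~\ref{lem:flag} to each $\cL(x)$. There are countably many
possibilities for the weights and for the dimensions of the spaces
$\cL(x)\cap F_a$. For each possibility, the set of $x$ that admit a suitable
basis is semialgebraic, so one of these sets has an interior point. By
semialgebraic choice, there is an open set of $x\ne0$ on which the weights and
dimensions are constant and the basis is a continuous orthogonal matrix
$G(x)$. Pick a point $x^0$ in this set, and choose coordinates so that
$G(x^0)=I$.

Let $Y_1^0,\dots,Y_k^0$ be a basis of $\cL(x^0)$ with independent initial
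forms, of weights $a_1,\dots,a_k$. By (i), we may assume that $a_1=0$ and
$\tau(Y_1^0)\ne0$. Let $C_l$ be a complement of $\cL(x^0)\cap F_{a_l}$ in
$F_{a_l}$. Consider the following system in the unknowns $\xi\in\fn$,
$\,Y_l\in Y_l^0+C_l$ and $\theta\in\re$:
\begin{equation}\label{eq:system}
\widetilde Y_l:=(I+\xi)\,Y_l\,(I+\xi)^T\in\cL(x)\quad(1\le l\le k),\qquad
t(\widetilde Y_1)=\theta\,\tau(\widetilde Y_1).
\end{equation}
It consists of $\poly(m)$ equations of degree at most four.

This system has a continuous solution near $x^0$ with $\theta=\gamma(x)$.
Indeed, block LU factorization gives $G(x)=(I+\xi(x))P(x)$, where
$\xi(x)\in\fn$ and congruence by $P(x)$ preserves each $F_a$. So the space
of $Y\in F_{a_l}$ with $(I+\xi(x))Y(I+\xi(x))^T\in\cL(x)$ has constant
dimension. It therefore varies continuously, and it meets $Y_l^0+C_l$ in a
single point $Y_l(x)$. The last equation holds by (i).

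Next, the Jacobian of (\ref{eq:system}) with respect to the unknowns is
injective at $x^0$. A vector $(\xi',Y_l',\theta')$ in its kernel satisfies
$\xi'\cdot Y_l^0+Y_l'\in\cL(x^0)$ with $Y_l'\in C_l$. Suppose that
$\xi'\ne0$, and let $\xi'_c$ be its homogeneous part of highest degree
$c>0$. The matrix $\xi'\cdot Y_l^0+Y_l'$ lies in $F_{a_l+c}$, and its part of
weight $a_l+c$ is $\xi'_c\cdot\ini(Y_l^0)$. That part must lie in
$\ini(\cL(x^0))$ for every $l$, contrary to (ii). Hence $\xi'=0$. Then
$Y_l'\in\cL(x^0)\cap C_l=0$, and finally $\theta'=0$.

Choose a square subsystem $\Psi(u,x)=0$ whose Jacobian $J$ at $x^0$ is
invertible. By the implicit function theorem, our solution $u(x)$ is
analytic. Starting from $u(x^0)$, each step of the iteration
$u\leftarrow u-J^{-1}\Psi(u,x)$ gains one order of accuracy at $x^0$. After $d$
steps we have a circuit of size $\poly(n,d,m)$ for a polynomial
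$\widetilde\gamma=\gamma+O(|x-x^0|^{d+1})$. By (\ref{eq:h}), the form $\eps f$ is
the Taylor polynomial of degree $d$ at $x^0$ of
$D_d(\widetilde\gamma,|x|^2)-|x|^d$. Truncating a circuit at degree $d$
multiplies its size by $O(d^2)$ \cite{Str}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
A polynomial of degree $d$ in $n$ variables has a formula of size
$(nd\cdot\cc(f))^{O(\log d)}$ \cite{VSBR}, and hence a determinantal
representation of that size \cite{Val}. So (\ref{eq:elim}) follows from
Lemma~\ref{lem:down} and Theorem~\ref{thm:main}(a).

Suppose that $\mathrm{VP}=\mathrm{VBP}$. Then $\dc(f)\le(nd\cdot\cc(f))^c$
for an absolute constant $c$. Otherwise we could choose a counterexample for
each integer $c$, and these forms, indexed by their values of
$nd\cdot\cc(f)$, would give a family in $\mathrm{VP}$ but not in
$\mathrm{VBP}$. The argument above now yields a constant exponent.

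Conversely, suppose that (\ref{eq:elim}) holds with a constant exponent.
Together with Theorem~\ref{thm:main}(b) and Lemma~\ref{lem:up}, this gives
$\dc(f)\le\poly(n,d,\cc(f))$ for all forms of even degree. Any polynomial can
be homogenized to even degree at polynomial cost in circuit size. Hence
$\mathrm{VP}=\mathrm{VBP}$.
\end{proof}

\section{Generalizations}

The construction of Section~2 extends in two ways. The perturbation need not
be homogeneous, and the body need not be close to a ball.

\subsection{Inhomogeneous polynomials}

Consider the polynomial with integer coefficients
\[
q_d(x)\;=\;D_d\bigl(3,\,1+|x|^2\bigr)-\bigl(1+|x|^2\bigr)^{d/2}.
\]
It vanishes on $d/2$ concentric spheres. Theorem~\ref{thm:main}(a) holds at
$q_d$ in every direction in the space of polynomials of degree at most $d$.

\begin{theorem}
Let $f\ne0$ be any polynomial of degree at most $d$. For all sufficiently small
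$\eps>0$, the closure of the component of $\{q_d>\eps f\}$ that contains the
origin is defined by an LMI of size $\poly(n,d,\dc(f))$.
\end{theorem}

\begin{proof}
Each homogeneous part of $f$ is a matrix product as in (\ref{eq:abp}).
Padding these products with factors $x_0I$ and taking their direct sum, we get
such a product for the form $f^h=x_0^df(x/x_0)$, with $s=O(d\dc(f)^3)$. Let
$A(x_0,x)$ be the pencil for $\eps f^h$ from Theorem~\ref{thm:explicit}. The
LMI $3I-A(1,x)\succeq0$ defines the convex body
$\{x:\gamma_{\eps f^h}(1,x)\le3\}$. The origin is an interior point, since
$\gamma_{\eps f^h}(1,0)<2$. The polynomial
$h_{\eps f^h}(3,(1,x))=q_d-\eps f$ is positive in the interior of this body and
zero on its boundary.
\end{proof}

\subsection{Other norms}

Let $\sigma$ be any norm on $\re^n$ whose unit ball is defined by an LMI of
size $m$. Then $\sigma(x)$ is the largest eigenvalue of a symmetric matrix
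$S(x)$ of linear forms. Regard a form $f(x)$ as a form in $n+1$ variables
that does not involve the last one, and consider
\[
\nu(x)\;=\;\gamma_{\eps f}\bigl(\delta x,\,\sigma(x)\bigr),\qquad\delta>0 .
\]
As $\delta\to0$, this function tends to $2\cos(\pi/3d)\,\sigma(x)$. The tensor
product device of \cite{NPS} gives it a small representation.

\begin{theorem}
For all sufficiently small $\eps>0$ and all $\delta>0$, the function $\nu$ is a
norm whose unit ball is defined by an LMI of size $O(md^2n^3\dc(f)^3)$.
\end{theorem}

\begin{proof}
Let $A$ be the pencil in $n+1$ variables from Theorem~\ref{thm:explicit}. By
diagonalizing $S(x)$, we see that
$A(\delta x,0)\otimes I+A(0,1)\otimes S(x)$ is similar to the direct sum of the
matrices $A(\delta x,\lambda)$, where $\lambda$ runs over the eigenvalues of
$S(x)$. These satisfy $|\lambda|\le\sigma(x)$. The function
$\gamma_{\eps f}(\delta x,\lambda)$ is convex and even in $\lambda$, so the largest
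eigenvalue of the sum is $\nu(x)$. In particular $\nu$ is convex. It is also
even, homogeneous, and positive for $x\neq0$.
\end{proof}

\section{Open questions and further directions}

We have seen that near the ball the size of an LMI is governed by algebra
alone. It remains to understand how far from the ball this stays true. We
end with three problems.

\paragraph{A uniform range for $\eps$}
The threshold in Theorem~\ref{thm:explicit} depends on the magnitude $R$ of
the coefficients in (\ref{eq:abp}). Is there a number $\eps_0(n,d,s)>0$ such
that $\lmi(K_f)\le\poly(n,d,s)$ whenever $\dc(f)\le s$ and $\|f\|\le\eps_0$?
A positive answer would have a strong consequence. Monic pencils for the
bodies $K_f$ satisfy $\|A(x)\|\le2|x|$, so by compactness the bound would pass
to limits of such forms. By Theorem~\ref{thm:main}(b), determinantal complexity
would then be polynomially bounded in terms of border determinantal complexity.
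Whether that holds is a basic open problem in geometric complexity theory
\cite{BLMW}.

\paragraph{Other base points}
Let $h$ be any strictly hyperbolic form whose cone has an LMI of size $m$, and
let $f$ be a form of the same degree $d$. For small $\eps$, does the cone of
$h+\eps f$ have an LMI of size $\poly(m,n,d,\dc(f))$? Some LMI exists by
\cite{KN}.

\paragraph{Elementary symmetric polynomials}
These polynomials have small branching programs, and their hyperbolicity cones
have lifts of polynomial size \cite{SP}. The known LMIs, starting with
Br\"and\'en's \cite{Bra}, have exponential size in the middle degrees. The
cones have singular boundary points, and our construction does not reach them.
Can their slack variables be eliminated at quasi-polynomial cost?

\end{document}
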